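\documentclass[aps,pre,onecolumn,notitlepage,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\er}[1]{Eq.~\eqref{#1}}
\renewcommand{\S}{{\cal S}}
\newcommand{\E}{{\cal E}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\LL}{{\cal L}}
\newcommand{\II}{{\cal I}}
\newcommand{\Ifr}{I_{\rm fr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lsc}{lsc}

\begin{document}

\title{Level 2.5 large deviations and uncertainty relations\\
for self-interacting dynamics with weighted and fading memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the level 2.5 large deviation principle for jump processes whose rates depend
nonlinearly on a weighted average of their past configurations and jumps. The theorem
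covers uniform memory, the case treated so far, as well as power-law weights, damped
memory and sliding windows. When the memory is long but much shorter than the
observation time, the rate function is convex and is given by an optimisation over
periodic dynamics. For scalar exponential memory we solve this problem in closed form.
We show that the exponential is the only kernel for which this solution holds in every
model: for any other, oscillating fluctuations can beat all mixtures of stationary ones.
We also obtain kinetic and thermodynamic uncertainty relations with an explicit memory
term, which tighten the known ones already for uniform memory.
\end{abstract}

\maketitle

\paragraph*{\bf\em Introduction.}
Organisms that find their way by marking their surroundings do not keep those marks
forever. Secreted attractants are consumed and pheromone trails evaporate
\cite{budrene,sumpter}, so recent behaviour usually counts for more than distant
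behaviour. Self-interacting processes \cite{benaim} model this feedback by letting the
dynamics depend on a running average along the trajectory. The way this average weights
the past is part of the model, and it can be expected to shape rare events.

The theory of large deviations (LDs) for these processes has concentrated on uniform
memory, where all past times have equal weight. Harris and Touchette proposed a temporal
additivity principle for currents \cite{harris09,harris15}, and rigorous results exist
for urns and discrete-time chains \cite{franchini,bwz}. For self-interacting jump
processes (SIJPs), Budhiraja and Coghi \cite{bc} proved the joint, or level 2.5, LD
principle for the empirical measure and flux when the rates are affine in the empirical
measure. Coghi, Budhiraja and Garrahan \cite{cbg} obtained it for nonlinear rates by a
formal tilting argument, and used it to extend the thermodynamic \cite{barato,gingrich}
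and kinetic \cite{garrahan,terlizzi} uncertainty relations (TUR and KUR). Feedback from
jumps \cite{cg} and a spectral formulation \cite{spectral} followed, also at a formal
level.

Damped memory and finite windows are posed as an open direction in Ref.~\cite{cbg}, and
neighbouring results do not settle it. Slow--fast LD theory \cite{fgr,kraaij} applies to
exponential memory, but over a bounded number of memory times. For point processes with
a fixed kernel there is an LD principle at process level \cite{zhu}, from which
finite-dimensional rate functions follow only implicitly. The general non-Markovian KUR
of Ref.~\cite{zheng} bounds variances through a history-dependent Fisher information and
does not give rate functions.

Here we prove a level 2.5 principle for a general memory kernel and a general law of
growth of the memory range (Theorem~\ref{th:ldp}). The central formula of
Ref.~\cite{cbg} is one member of the resulting family. For fading memory we find a closed
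form and determine exactly which kernels admit it (Theorems~\ref{th:closed}
and~\ref{th:only}). We then strengthen the uncertainty relations (Theorem~\ref{th:ur})
and discuss simple examples. Proofs not given in the text are in the Appendices.

\paragraph*{\bf\em Self-interacting jump processes with weighted memory.}
Let $\S$ be a set of $d$ configurations and $\E$ a set of allowed jumps $(x,y)$,
$x\ne y$, forming a strongly connected graph. For a trajectory $(X_t)_{0\le t\le T}$ let
$N_{xy}(t)$ count the jumps from $x$ to $y$. The empirical measure and flux are
\begin{equation}
L_x(T)=T^{-1}\int_0^T\mathbf 1_x(X_t)\,dt,\qquad \Phi_{xy}(T)=T^{-1}N_{xy}(T).
\end{equation}
The process remembers the additive quantity
$dZ_s=f_{X_s}ds+\sum_{\E}g_{xy}\,dN_{xy}(s)$, with $f_x,g_{xy}\in\mathbb R^n$. We
specify how it does so by a \emph{range} $m_t>0$ and a \emph{kernel} $K$. The range
defines a clock $\theta_t$ through $d\theta_t=dt/m_t$, and the memory is
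\begin{equation}
\label{eq:A}
A_t=\int_{(0,t)}G(t,s)\,dZ_s,\qquad G(t,s)\coloneqq\frac{K(\theta_t-\theta_s)}{m_s}.
\end{equation}
Given the past, the jump $x\to y$ has rate $Q_{xy}(A_t)$.

Constant $m$ gives an ordinary convolution, such as exponential damping for $K(u)=e^{-u}$
or a sliding window for $K=\mathbf 1_{[0,1]}$. A weighted average
$\int_0^t w\,dZ/\int_0^t w\,ds$ corresponds to $K(u)=e^{-u}$ and
$m_t=\int_0^t w\,ds/w(t)$. Thus $w(s)=s^{p-1}$ gives $m_t=t/p$, and uniform memory is
$p=1$.

We make three assumptions.

(i) The rates are uniformly continuous and $0<q_-\le Q_{xy}\le q_+$ on $\E$. For $g=0$
the memory is bounded, so all continuous positive rates are allowed.

(ii) The range is $C^1$, with $m_t\to\infty$ and $dm_t/dt\to\kappa\in[0,\infty)$.
Alternatively, $m$ is constant in $t$ and depends on $T$, with $m\to\infty$ and
$m/T\to0$; we then set $\kappa=0$. We call the memory \emph{fading} when $\kappa=0$.

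(iii) The kernel, which may be real or $n\times n$ matrix valued, is integrable on
$[0,\infty)$. If $g\neq0$ we also require
\begin{equation}
\label{eq:infl}
\limsup_{T\to\infty}\ \sup_{0<s<T}\int_{\max(s,T/2)}^T|G(t,s)|\,dt<\infty .
\end{equation}

Condition \eqref{eq:infl} prevents a few early jumps from controlling the later dynamics,
cf.\ the giant leaps of Ref.~\cite{jack}. It holds for constant $m$, for kernels of
compact support, and for power-law weights with $p\ge1$. We assume nothing about the
convergence of $A_t$ or the stability of stationary states.

\paragraph*{\bf\em Large deviations at level 2.5 for weighted memory.}
Let $\Z$ be the set of pairs $z=(\rho,\psi)$, where $\rho$ is a probability on $\S$ and
$\psi\ge0$ is a flux on $\E$ with $\sum_y\psi_{xy}=\sum_y\psi_{yx}$. Write
$Fz\coloneqq\sum_xf_x\rho_x+\sum_\E g_{xy}\psi_{xy}$. The level 2.5 rate function of a
Markov process with rates $q$ is \cite{maes,bfg}
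\begin{equation}
\LL(z,q)=\sum_{(x,y)\in\E}D(\psi_{xy}\,|\,\rho_xq_{xy}),\qquad
D(u|v)\coloneqq u\log\frac uv-u+v .
\end{equation}
We measure time backwards on the memory clock, $\tau=\theta_T-\theta_t$, and define the
average
\begin{equation}
\av h\coloneqq\kappa\int_0^\infty e^{-\kappa\tau}h(\tau)\,d\tau\quad(\kappa>0),\qquad
\av h\coloneqq\text{mean of $h$ over one period}\quad(\kappa=0).
\end{equation}
A \emph{control} is a measurable map $\zeta=(\rho,\psi):[0,\infty)\to\Z$ with
$\av{|\zeta|}<\infty$. For $\kappa=0$ it must be periodic, with arbitrary period. Its
memory and cost are
\begin{equation}
\label{eq:cost}
M_\tau=\int_0^\infty K(u)\,F\zeta(\tau+u)\,du,\qquad
\II[\zeta]=\av{\LL(\zeta,Q(M))}.
\end{equation}

\begin{theorem}
\label{th:ldp}
Under (i)--(iii), and for any initial configuration, $(L(T),\Phi(T))$ satisfies the LD
principle with speed $T$ and good rate function
\begin{equation}
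\label{eq:main}
I_{K,\kappa}(\ell,\phi)=\lsc\,\inf\big\{\II[\zeta]:\av\zeta=(\ell,\phi)\big\},
\end{equation}
where $\lsc$ is the lower semicontinuous envelope. For $\kappa>0$ the envelope can be
dropped, and the infimum is attained when finite. For $\kappa=0$ the rate function is
convex.
\end{theorem}

The kernel thus fixes the delayed feedback, while the range enters only through the
discount rate $\kappa$. For $K(u)=e^{-u}$ and $\kappa=1$, writing
$\psi_{xy}=\rho_xH_{xy}$ turns \er{eq:main} into the formula of Refs.~\cite{cbg,cg}. At
$\kappa=0$ the discount disappears, and all admissible sublinear ranges share one rate
function. Since a constant range may diverge arbitrarily slowly with $T$, a diagonal
argument shows that the LD bounds also hold when $T\to\infty$ is taken first and
$m\to\infty$ second. An analogous joint limit for weak-noise diffusions is studied in
Ref.~\cite{bgl}.

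The proof does not postulate a separation of timescales. We cut the trajectory into
blocks and assign to it an empirical action, whose tail obeys a finite-time bound for
\emph{any} dependence of the rates on the past. The upper bound then reduces to a
deterministic statement about trajectories of bounded action. The lower bound follows by
tilting to a time-dependent Markov process.

\paragraph*{\bf\em Closed form for fading memory.}
From now on $K$ is real with $\int K=1$. A constant control $z$ has memory $Fz$, so
\begin{equation}
\label{eq:frozen}
I_{K,\kappa}(z)\le\Ifr(z)\coloneqq\LL(z,Q(Fz)).
\end{equation}
This ``frozen'' function is the Markovian approximation used in Ref.~\cite{cbg}. For
exponential damping its closed convex envelope, $\conv\Ifr$, is exact.

\begin{theorem}
\label{th:closed}
Let $n=1$, $K(u)=e^{-u}$ and $\kappa=0$. Then $I_{K,0}=\conv\Ifr$, and
\begin{equation}
\label{eq:scgf}
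\lim_{T\to\infty}T^{-1}\log\mathbb E\,e^{T\lambda\cdot(L(T),\Phi(T))}
=\sup_{a\in\mathbb R}\,\inf_{p\in\mathbb R}\,[\mu(\lambda;a,p)-pa].
\end{equation}
Here $\mu(\lambda;a,p)$ is the dominant eigenvalue of the matrix with entries
$Q_{xy}(a)e^{\lambda_{xy}+pg_{xy}}$ on $\E$,
$\lambda_x+pf_x-\sum_yQ_{xy}(a)$ on the diagonal, and zero elsewhere.
\end{theorem}

\begin{proof}
The function $I_{K,0}$ is convex and lower semicontinuous, so \er{eq:frozen} gives
$I_{K,0}\le\conv\Ifr$. Conversely, take any periodic control. Its memory is periodic and
absolutely continuous, with $dM/d\tau=M-F\zeta$. For continuous $h$ the product
$h(M)\,dM/d\tau$ is a total derivative, because $M$ is scalar. Hence
\begin{equation}
\label{eq:holo}
\av{h(M)(F\zeta-M)}=0,
\end{equation}
which is the holonomy constraint of Lagrangian dynamics \cite{mane}. Regard $\tau$ as
uniformly distributed over a period, and let $z_a\in\Z$ be the conditional mean of
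$\zeta$ given $M=a$. Equation \eqref{eq:holo} says that $Fz_M=M$ almost surely. Using
Jensen's inequality first for $\LL(\cdot,Q(a))$ at given $M=a$, and then for $\conv\Ifr$,
\[
\II[\zeta]\ge\av{\LL(z_M,Q(M))}=\av{\Ifr(z_M)}\ge\conv\Ifr(\av\zeta).
\]
This proves the first claim.

The number of jumps is dominated by a Poisson variable, so Varadhan's lemma \cite{dz}
applies. The limit in \er{eq:scgf} is therefore
$\sup_z[\lambda\cdot z-\Ifr(z)]=\sup_a[-J_a(a)]$, where
$J_a(a')=\inf\{\LL(z,Q(a))-\lambda\cdot z:Fz=a'\}$. The function $J_a$ is convex, and it
is lower semicontinuous because $\LL-\lambda\cdot z$ has compact level sets. By the
Markov theory its Legendre transform is $\mu(\lambda;a,\cdot)$. Inverting the transform
at $a'=a$ gives \er{eq:scgf}.
\end{proof}

The tilted matrix is the one found for uniform memory in Ref.~\cite{spectral}, where it
is coupled to Hamilton--Jacobi characteristics. Here no differential equation is left.
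Where $\conv\Ifr<\Ifr$, a fluctuation is produced by spending macroscopic fractions of
the time in different stationary phases. This is the convexified additivity principle
familiar from diffusive systems, where it can fail through time-dependent profiles
\cite{bd,bdgjl}. For SIJPs its general validity singles out one kernel.

\begin{theorem}
\label{th:only}
Let $K$ be a probability density. The identity $I_{K,0}=\conv\Ifr$ holds for all SIJPs
with scalar memory if and only if $K(u)=re^{-ru}$ almost everywhere, for some $r>0$.
Otherwise it fails for a two-state SIJP with smooth rates and $g=0$. For $n=2$ it can
fail even for the exponential kernel.
\end{theorem}

\paragraph*{\bf\em Kinetic and thermodynamic uncertainty relations.}
Let $Q$ be $C^1$, and let $z^*(a)\in\Z$ be the stationary measure and flux of the Markov
process with rates $Q(a)$. Fix a self-consistent state, $Fz^*(\bar a)=\bar a$, and write
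$z^*(\bar a)=(\pi,\varphi)$. A flux observable $B_T=\beta\cdot\Phi(T)$ has stationary
value $\bar b=\beta\cdot\varphi$, and its rate function $I(b)$ follows from \er{eq:main}
by contraction. As in Ref.~\cite{cbg}, we read its quadratic fluctuations from the rate
function:
\begin{equation}
\label{eq:var}
\var(b)\coloneqq\liminf_{b\to\bar b}\frac{(b-\bar b)^2}{2I(b)} .
\end{equation}
Our statements concern this quantity. Identifying it with $\lim_TT\,{\rm Var}(B_T)$ is a
separate assumption, which we do not prove.

Define the feedback gain, the response of the observable, and a dressed observable by
\begin{equation}
\gamma=F\,\partial_az^*(\bar a),\qquad \chi=\beta\cdot\partial_az^*(\bar a),\qquad
\tilde\beta=\beta+\chi(1-\gamma)^{-1}F .
\end{equation}
For a linear observable $o$ of the measure and flux, let $V(o)$ be its asymptotic
variance in the Markov process with rates $Q(\bar a)$.

\begin{theorem}
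\label{th:ur}
If $1-\gamma$ is invertible, then $\var(b)\ge V(\tilde\beta)+V_{\rm mem}$ with
$V_{\rm mem}=0$. If $n=1$, $K(u)=e^{-u}$ and $\gamma<1-\kappa/2$, the same holds with
\begin{equation}
\label{eq:Vmem}
V_{\rm mem}=\frac{\kappa\,\chi^2\,V(F)}{(1-\gamma)^2(2-2\gamma-\kappa)} .
\end{equation}
If in addition $\kappa=0$ and $\bar a$ is unique, then $\var(b)=V(\tilde\beta)$.

Let $\tilde b=\bar b+\chi(1-\gamma)^{-1}\sum_\E g_{xy}\varphi_{xy}$. In either case
\begin{equation}
\label{eq:kur}
\var(b)\ge\frac{\tilde b^2}{k}+V_{\rm mem},\qquad k=\sum_\E\varphi_{xy}.
\end{equation}
If $\E$ is symmetric, $\beta$ and $g$ are antisymmetric, and the entropy production
$\sigma$ is positive, then also
\begin{equation}
\label{eq:tur}
\var(b)\ge\frac{2\tilde b^2}{\sigma}+V_{\rm mem},\qquad
\sigma=\sum_{x<y}(\varphi_{xy}-\varphi_{yx})\log\frac{\varphi_{xy}}{\varphi_{yx}} .
\end{equation}
\end{theorem}

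For $g=0$ we have $\tilde b=\bar b$. The first terms in Eqs.~\eqref{eq:kur} and
\eqref{eq:tur} are then the SIJP-KUR and SIJP-TUR of Ref.~\cite{cbg}, evaluated on the
stationary trajectory, so those relations hold for every kernel and range. For uniform
memory with $\gamma<1/2$ both are raised by $\chi^2V(F)/[(1-\gamma)^2(1-2\gamma)]$. This
is strictly positive whenever the memory fluctuates and the observable responds to it.
The underlying linearisation is familiar from averaged stochastic approximation
\cite{polyak} and from current feedback \cite{harris15}.

\paragraph*{\bf\em Simple examples.}
Consider two states, with $A_t$ the weighted occupation of state $1$, and write $\rho$
for $\rho_1$. Minimising $\LL$ over the flux gives
\begin{equation}
\label{eq:two}
\Big(\sqrt{(1-\rho)Q_{01}(a)}-\sqrt{\rho\,Q_{10}(a)}\Big)^2 .
\end{equation}
The spin of Ref.~\cite{cbg} has $Q_{01}=1+e^{\alpha a}$ and $Q_{10}=1$. By
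Theorem~\ref{th:closed}, with exponentially fading memory the exact rate function of
$L_1(T)$ is the convex envelope of
$\big(\sqrt{(1-\ell)(1+e^{\alpha\ell})}-\sqrt\ell\,\big)^2$.

The second example shows that the shape of the kernel matters. Take a smooth $h$ with
compact support in $(0,1)$, $|h|\le1/2$, $h(1/5)=0$ and $h'(1/5)=\nu$, and set
\begin{equation}
\label{eq:model}
Q_{01}(a)=\big(1+\sqrt a\,h(a)\big)^2,\qquad Q_{10}(a)=\big(1+\sqrt{1-a}\,h(a)\big)^2 .
\end{equation}
Then \er{eq:two} is the square of
$\sqrt{1-\rho}-\sqrt\rho+h(a)\big[\sqrt{(1-\rho)a}-\sqrt{\rho(1-a)}\big]$. At $a=\rho$ it
reduces to the convex function $I_0(\rho)=1-2\sqrt{\rho(1-\rho)}$. With exponentially
fading memory, $L_1(T)$ therefore has the rate function $I_0$ of a memoryless spin,
whatever $h$ is.

For a general kernel, expand around $\rho=a=1/5$, where $I_0''=125/16$. Up to third-order
terms, \er{eq:two} equals
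\begin{equation}
\label{eq:expand}
I_0(\rho)+\tfrac{\sqrt5}{2}\,\nu\,(a-\tfrac15)(a-\rho).
\end{equation}
The control $\rho=1/5+\eps\cos\omega\tau$ has memory
$1/5+\eps\,{\rm Re}(\hat Ke^{i\omega\tau})$, with $\hat K=\int K(u)e^{i\omega u}du$. Its
cost is
\begin{equation}
\label{eq:osc}
I_0(\tfrac15)+\eps^2\Big[\frac{125}{64}
-\frac{\sqrt5}{4}\,\nu\,\big({\rm Re}\,\hat K-|\hat K|^2\big)\Big]+O(\eps^3).
\end{equation}
For a sliding window and $\omega=\pi$ we have $\hat K=2i/\pi$. The bracket is then
$125/64+\sqrt5\,\nu/\pi^2$, which is negative for $\nu\le-9$. An oscillation with twice
the period of the window is exponentially more likely than any mixture of stationary
phases with the same mean.

Finally, take a particle on a homogeneous ring that remembers its total current, so that
$f=0$ and $g=\beta=\pm1$, with hopping rates $Q_\pm(a)$. Here
$\chi=\gamma=Q_+'(\bar a)-Q_-'(\bar a)$ and $V(\beta)=Q_++Q_-$. If $Q_+-Q_-$ is
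decreasing, $\bar a$ is unique, and exponentially fading memory gives exactly
$\var(b)=(Q_++Q_-)/(1-\gamma)^2$. Strong negative feedback thus violates the Markovian
TUR by an arbitrary factor, while \er{eq:tur} becomes tight as
$Q_+(\bar a)/Q_-(\bar a)\to1$. For uniform memory
$V(\tilde\beta)+V_{\rm mem}=(Q_++Q_-)/(1-2\gamma)$, in agreement with the Gaussian
approximation of Ref.~\cite{harris15}.

\paragraph*{\bf\em Conclusions.}
We have proved the level 2.5 LD principle for SIJPs with a general weighting of the past.
The discounted problem known for uniform memory belongs to a family whose discount rate
is the growth rate of the memory range. When that rate vanishes the problem becomes
convex. For scalar exponential damping it is then solved by a convex envelope, while
every other probability kernel allows oscillating fluctuations to do better.

Our assumptions exclude rates that vanish, which Ref.~\cite{bc} allows in the affine
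case, and rates that grow without bound with the remembered flux. Corrections at finite
range and the shape of the optimal oscillations remain open.

\paragraph*{\bf\em Appendix A: notation and conventions.}
The LD principle means that $\limsup_TT^{-1}\log P(\mathcal C)\le-\inf_{\mathcal C}I$ for
closed sets $\mathcal C$ and $\liminf_TT^{-1}\log P(\mathcal O)\ge-\inf_{\mathcal O}I$
for open sets $\mathcal O$. A rate function is good if its level sets are compact. We set
$\inf\emptyset=\infty$, $D(0|v)=v$, and $D(u|0)=\infty$ for $u>0$. The norm $|\cdot|$ is
the $\ell^1$ norm. Constants $C$ may change from line to line, subscripts show relevant
dependences, and $o(1)$ refers to $T\to\infty$. We abbreviate $I=I_{K,\kappa}$. We may
assume $q_-\le1\le q_+$, and we put $\mathcal Q=[q_-,2q_+]^\E$. We fix a point
$z^\circ\in\Z$ with positive entries, which exists by strong connectivity.

Since $d\log m/d\theta=dm/dt$ and $d\log t/d\theta=m/t$, assumption (ii) implies, for
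fixed $\eps,U>0$,
\begin{equation}
\label{eq:clock}
\frac{m_s}{m_t},\ \frac st=(1+o(1))\,e^{\kappa(\theta_s-\theta_t)}
\quad\text{uniformly for }t\in[\eps T,T],\ |\theta_s-\theta_t|\le U .
\end{equation}
In the variable $\tau=\tau(t)$ the measure $dt/T$ has density $p_T(\tau)=m_{t(\tau)}/T$.
For $\kappa>0$, $p_T(\tau)/(\kappa e^{-\kappa\tau})\to1$ uniformly on bounded intervals.
For $\kappa=0$, any $\tau$-interval of fixed length meeting $\{t\ge\eps T\}$ has mass
$o(1)$, and $p_T$ is constant on it up to a factor $1+o(1)$. In both cases
\begin{equation}
\label{eq:avg}
T^{-1}\int_0^Th(\tau(t))\,dt\to\av h
\end{equation}
for bounded measurable $h$, periodic if $\kappa=0$.

\paragraph*{\bf\em Appendix B: four estimates.}

\begin{lemma}[Changing the rates]
\label{le:stab}
For each $\eta>0$ there is $C_\eta$ such that, for all $z=(\rho,\psi)\in\Z$ and
$q,q'\in\mathcal Q$,
\begin{align}
|\psi|&\le C_\eta+\eta\,\LL(z,q),\label{eq:ui}\\
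\LL(z,q')&\le(1+\eta)\LL(z,q)+C_\eta\sum_\E\rho_x|q_{xy}-q'_{xy}|.\label{eq:stab}
\end{align}
\end{lemma}

\begin{proof}
Consider one edge, and take $R>2eq_+$. Either $\psi\le R\rho$, or
$D(\psi|\rho q)\ge\psi\log(R/2eq_+)$. Hence
$\psi\le R\rho+D(\psi|\rho q)/\log(R/2eq_+)$, and large $R$ gives \er{eq:ui}. For
\er{eq:stab}, insert the same inequality into
$D(\psi|\rho q')\le D(\psi|\rho q)+(\rho+\psi/q_-)|q-q'|$ and use $|q-q'|\le2q_+$.
\end{proof}

Divide $[0,T]$ into equal blocks of length $\Delta\ge d$. By (ii) we can choose
$\Delta\to\infty$ with $\Delta/\inf_{[\eps T,T]}m\to0$ for every $\eps>0$. In a given
block, let $t_x$ be the time spent in $x$, let $N_{xy}$ be the number of jumps, and put
$v_{xy}=1+\int_{\rm block}\mathbf 1_x(X_t)Q_{xy}(A_t)\,dt$. Loop erasure extracts from
these jumps a self-avoiding path from the first to the last state of the block. Deleting
that path leaves counts $N'_{xy}\in\{N_{xy},N_{xy}-1\}$ that are nonnegative and balanced
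at every state. On the block define
\begin{equation}
\hat\rho_x=\frac{1+t_x}{\Delta+d},\qquad \hat\psi_{xy}=\frac{N'_{xy}}{\Delta},\qquad
\hat q_{xy}=\frac{v_{xy}}{\Delta\hat\rho_x}.
\end{equation}
This gives step functions $\hat\zeta(t)=(\hat\rho,\hat\psi)\in\Z$ and
$\hat q(t)\in\mathcal Q$, with $T^{-1}\int_0^T\hat\zeta\,dt=(L(T),\Phi(T))+O(1/\Delta)$.
The empirical action is $S_T=T^{-1}\int_0^T\LL(\hat\zeta,\hat q)\,dt$.

\begin{lemma}[Tail of the action]
\label{le:action}
We have $\mathbb E\,e^{TS_T}\le[e(1+q_+\Delta)]^{2|\E|T/\Delta}$. In particular,
$P(S_T>c)\le e^{-T(c-o(1))}$.
\end{lemma}

\begin{proof}
We use Robbins' method of mixtures \cite{robbins}. Assign a number $h>0$ to each pair of
a block and an edge. The product of $h^Ne^{-(h-1)(v-1)}$ over all pairs is a likelihood
ratio \cite{bremaud}, so it has mean one. Integrating each $h$ against $e^{-h}dh$
preserves the mean and replaces each factor by
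\[
\frac{e^{v-1}N!}{v^{N+1}}\ge\frac{e^{D(N|v)}}{ev}\ge\frac{e^{D(N'|v)}}{(ev)^2}.
\]
The first inequality is $N!\ge(N/e)^N$. The second follows from $v\ge1$ and
$D(N-1|v)-D(N|v)=\int_{N-1}^N\log(v/u)\,du\le1+\log v$. Finally, $v\le1+q_+\Delta$, and
the sum of $D(N'|v)$ over all pairs is $TS_T$.
\end{proof}

For each integer $U\ge1$, choose a smooth kernel $K^U$ with compact support in $(0,U)$
and $\int_0^U|K-K^U|\le e^{-(\kappa+1)U}$. Then
$\delta_U\coloneqq\int_0^\infty|K-K^U|\to0$. A superscript $U$ marks quantities computed
with $K^U$ from the same trajectory or control. Put
$R_U=T^{-1}\int_0^T|Q(A_t)-Q(A^U_t)|\,dt$.

\begin{lemma}[Smoothing the kernel]
\label{le:kernel}
Let $\delta,c>0$. For all large $U$,
\begin{align}
\limsup_TT^{-1}\log P(R_U>\delta)&\le-c,\label{eq:RU}\\
\av{|Q(M)-Q(M^U)|}&\le\delta\big(1+\av{\LL(\zeta,q)}\big).\label{eq:MU}
\end{align}
The second bound holds for every control $\zeta$ and every measurable
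$q(\tau)\in\mathcal Q$, of the same period if $\kappa=0$.
\end{lemma}

\begin{proof}
By (i), $|Q(a)-Q(a')|\le\delta/4+C_\delta|a-a'|$. Choose $\eps$ so that the times
$t<\eps T$ contribute at most $\delta/4$ to $R_U$, and set
$W(s)=\int_{\max(s,\eps T)}^T|G-G^U|(t,s)\,dt$. Then
\[
\int_{\eps T}^T|A_t-A^U_t|\,dt\le\int_0^TW(s)\,|dZ_s|,\qquad
\int_0^TW\,ds\le T\delta_U .
\]
This proves \er{eq:RU} for $g=0$.

For $g\ne0$ and large $T$ we have $W\le C_\eps$, with $C_\eps$ independent of $U$.
Indeed, lags $\theta_t-\theta_s\le U$ contribute at most $1$, by \er{eq:clock} and the
choice of $K^U$. Larger lags are controlled by \er{eq:infl} at $T,T/2,T/4,\dots$ down to
$\eps T$, or by $\int|K|$ if $m$ is constant. The total jump count $N$ has intensity at
most $|\E|q_+$, so the exponential martingale gives, for $\lambda,\delta'>0$,
\[
P\Big(\int W\,dN>\delta'T\Big)\le
\exp\big(-\lambda\delta'T+|\E|q_+\lambda e^{\lambda C_\eps}\delta_UT\big).
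\]
Taking $\delta'$ small, $\lambda=(c+1)/\delta'$, and then $U$ large proves \er{eq:RU}.

For $\kappa=0$, \er{eq:MU} follows from $\av{|M-M^U|}\le\delta_U\av{|F\zeta|}$ and
\er{eq:ui}. For $\kappa>0$, the times $\tau>\tau_\eps=\kappa^{-1}\log(1/\eps)$ have
weight $\eps$. On the remaining times,
\[
\av{\mathbf 1_{\tau\le\tau_\eps}|M-M^U|}\le\av{\tilde W|F\zeta|},\qquad
\tilde W(\tau')=\int_0^{\min(\tau',\tau_\eps)}e^{\kappa(\tau'-\tau)}
|K-K^U|(\tau'-\tau)\,d\tau .
\]
We have $\av{\tilde W}\le\delta_U$, which suffices for $g=0$. For $g\ne0$, \er{eq:clock}
gives $\tilde W(\tau')=\lim_TW(t(\tau'))\le C_\eps$. This also shows that the integral
defining $M_\tau$ converges for almost every $\tau$. By \er{eq:ui},
$\av{\tilde W|\psi|}\le C_\eta\delta_U+\eta C_\eps\av{\LL(\zeta,q)}$. Choose $\eta$ small
and then $U$ large.
\end{proof}

Lemma~\ref{le:kernel} has two consequences. First, Eqs.~\eqref{eq:MU} and \eqref{eq:stab}
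compare the costs of any control under $K$ and $K^U$. For each $\eta>0$ and all large $U$
this gives
\begin{equation}
\label{eq:compare}
I\le(1+\eta)I^U+\eta,\qquad I^U\le(1+\eta)I+\eta .
\end{equation}
Second, suppose that controls $\zeta_i$ converge to $\zeta$ weakly in $L^1(\av\cdot)$,
with a common period if $\kappa=0$, and that their costs and that of $\zeta$ are bounded.
Then $M^U[\zeta_i]\to M^U[\zeta]$ pointwise, so \er{eq:MU} gives
\begin{equation}
\label{eq:cont}
\av{|Q(M[\zeta_i])-Q(M[\zeta])|}\to0 .
\end{equation}

\begin{lemma}[Memory of the block path]
\label{le:block}
Fix $U$ and $\eps$, and let $\hat A_t=\int_0^tG^U(t,s)F\hat\zeta(s)\,ds$. Write $t'\sim t$
for times in the same block. Uniformly over trajectories,
\[
T^{-1}\int_{\eps T}^T\sup_{t'\sim t}|A^U_{t'}-\hat A_t|\,dt\le o(1)\,(1+|\Phi(T)|).
\]
\end{lemma}

\begin{proof}
Extended by zero, $K^U$ is Lipschitz on $\mathbb R$. By \er{eq:clock}, the blocks
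involved have clock length $o(1)$, and $m$ varies on each by a factor $1+o(1)$. For
$t'\sim t$ and $s'\sim s$ we therefore have $|G^U(t',s')-G^U(t,s)|\le o(1)\,\Omega(t,s)$,
where $\Omega(t,s)=m_s^{-1}\mathbf 1_{|\theta_t-\theta_s|\le U+1}$. The increment of $Z$
over a block differs from $\Delta F\hat\zeta$ by $O(1)$, and its total variation is at
most $C\Delta(1+|\hat\psi|)$. Summing over blocks,
\[
|A^U_{t'}-\hat A_t|\le o(1)\int_0^T\Omega(t,s)\,(1+|\hat\psi(s)|)\,ds .
\]
Now integrate over $t$, using $\int_{\eps T}^T\Omega(t,s)\,dt\le C_U$, which follows from
\er{eq:clock}.
\end{proof}

\paragraph*{\bf\em Appendix C: proof of Theorem~\ref{th:ldp}.}

\emph{Properties of the rate function.}
Equation \eqref{eq:ui} gives $|\phi|\le C+I(\ell,\phi)$, so $I$ is good.

Let $\kappa>0$, and take controls $\zeta_i$ with bounded costs and convergent means. They
are uniformly integrable by \er{eq:ui}, so a subsequence converges weakly in $L^1$ to a
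control $\zeta$ with the limiting mean. For fixed $q(\cdot)$, the functional
$\av{\LL(\cdot,q)}$ is convex and, by Fatou's lemma, lower semicontinuous. It is
therefore weakly lower semicontinuous. Taking $q$ constant and using \er{eq:stab} shows
that $\zeta$ has finite cost. Taking $q=Q(M[\zeta])$ and using Eqs.~\eqref{eq:cont} and
\eqref{eq:stab} gives $\II[\zeta]\le\liminf\II[\zeta_i]$. So the infimum is attained and
is lower semicontinuous.

Let $\kappa=0$. Form one long period from many periods of one control followed by many
periods of another. With kernel $K^U$, this alters the memory only on two intervals of
length $U$. By \er{eq:stab}, the limiting cost is at most the corresponding convex
combination of the two costs. Hence $I^U$ is convex. By \er{eq:compare}, so is its
pointwise limit $I$.

\emph{Upper bound.}
Let $\mathcal C$ be closed and $0<c<\inf_{\mathcal C}I$. Choose $\eta$ so small that
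$c'=(1+\eta)c+\eta$ satisfies $(1+\eta)c'+\eta<\inf_{\mathcal C}I$. Take
$\delta=\eta/C_\eta$, and take $U$ so large that Eqs.~\eqref{eq:RU} and
\eqref{eq:compare} hold. The event $\mathcal G_T=\{S_T\le c,\ R_U\le\delta\}$ fails with
probability at most $e^{-T(c-o(1))}$. It suffices to show that, for large $T$, no
trajectory in $\mathcal G_T$ has $(L(T),\Phi(T))\in\mathcal C$.

On $\mathcal G_T$ the flux $\Phi(T)$ is bounded, by \er{eq:ui}. The definition of
$\hat q$ gives
\[
\hat\rho_x(t)\,|\hat q_{xy}(t)-Q_{xy}(\hat A_t)|\le
\frac C\Delta+\frac1\Delta\int_{t'\sim t}|Q_{xy}(A_{t'})-Q_{xy}(\hat A_t)|\,dt' .
\]
Sum over edges and average over $t$. By Lemma~\ref{le:block}, in which $\eps$ is
arbitrary, and by uniform continuity, the result is at most $\delta+o(1)$. Then
\er{eq:stab} yields, uniformly on $\mathcal G_T$,
\begin{equation}
\label{eq:finite}
T^{-1}\int_0^T\LL(\hat\zeta(t),Q(\hat A_t))\,dt\le c'+o(1).
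\end{equation}

Let $z$ be a limit of $(L(T),\Phi(T))$ along any sequence of such trajectories with
$T\to\infty$. We claim that $I^U(z)\le c'$. By Eqs.~\eqref{eq:ui} and \eqref{eq:finite},
a set of times of measure $\eps T$ contributes at most $C_{\eta'}\eps+\eta'c'+o(1)$ to
$T^{-1}\int|\hat\zeta|\,dt$, for any $\eta'>0$. Discarding such a set therefore changes
the mean by an amount that vanishes with $\eps$. We now turn $\hat\zeta$ into controls,
using a fixed $\Theta>U$.

For $\kappa>0$, let $\zeta(\tau)=\hat\zeta(t(\tau))$ for $\tau\le\Theta$ and
$\zeta=z^\circ$ afterwards. Its memory $M^U_\tau$ equals $\hat A_{t(\tau)}$ for
$\tau\le\Theta-U$. By the convergence of $p_T$ and \er{eq:stab},
\[
\II^U[\zeta]\le(1+\eta')c'+C_{\eta'}e^{-\kappa(\Theta-U)}+o(1).
\]
Its mean tends to $z$ as $T\to\infty$ and then $\Theta\to\infty$. Lower semicontinuity
and $\eta'\to0$ prove the claim.

For $\kappa=0$, take the windows $\tau\in[i\Theta,(i+1)\Theta)$ contained in
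$\{t\ge\eps T\}$. Their masses under $dt/T$ sum to $1-\eps-o(1)$. Let $w_i$ be these
masses normalised to sum to one. Extend $\hat\zeta(t(\tau))$ periodically from window $i$
to a control $\zeta_i$. Its memory equals $\hat A$ on that window, except on an end
interval of length $U$. Since $p_T$ is asymptotically constant on each window, convexity
of $I^U$ and \er{eq:stab} give
\[
I^U\Big(\sum_iw_i\av{\zeta_i}\Big)\le\sum_iw_i\,\II^U[\zeta_i]
\le\frac{(1+\eta')c'}{1-\eps}+C_{\eta'}\frac U\Theta+o(1).
\]
Let $T\to\infty$, then $\Theta\to\infty$, then $\eps\to0$. The argument of $I^U$ tends to
$z$. Lower semicontinuity and $\eta'\to0$ again prove the claim.

By \er{eq:compare}, $I(z)\le(1+\eta)c'+\eta$, so $z\notin\mathcal C$. The empirical pairs
are bounded on $\mathcal G_T$ and $\mathcal C$ is closed, so they avoid $\mathcal C$ for
large $T$, as required.

\emph{Lower bound.}
Let $\mathcal O$ be open, and let $\zeta$ be a control of finite cost with
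$\av\zeta\in\mathcal O$. The envelope in \er{eq:main} does not change infima over open
sets, so it suffices to prove the lower bound $-\II[\zeta]$.

We first reduce to step controls. Let $E_i$ be conditional expectation under $\av\cdot$
on a refining sequence of finite interval partitions that generates the Borel sets of
$[0,\infty)$, or of one period if $\kappa=0$. Put $\zeta_i=(1-1/i)E_i\zeta+z^\circ/i$ and
$q_i=E_iQ(M)$. Then $\zeta_i\to\zeta$ and $q_i\to Q(M)$ in $L^1$. Jensen's inequality and
\er{eq:stab} give
\[
\limsup_i\av{\LL(\zeta_i,q_i)}\le\limsup_i\av{\LL(\zeta,q_i)}\le\II[\zeta].
\]
By Eqs.~\eqref{eq:cont} and \eqref{eq:stab}, $\limsup_i\II[\zeta_i]\le\II[\zeta]$. We may
thus assume that $\zeta$ is a step function with finitely many values, all with positive
entries. Its memory $M$ is then bounded and uniformly continuous.

Let $\tilde P$ be the law of the Markov process with rates $H_{xy}=\psi_{xy}/\rho_x$,
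evaluated at $\tau(t)$. Each of its finitely many generators is irreducible, and its
stationary measure and flux are the corresponding value of $\zeta$. All but a fraction
$o(1)$ of the blocks contain no change of generator. The ergodic theorem on these blocks,
together with the boundedness of the rates, gives
\begin{equation}
\label{eq:lln}
\tilde{\mathbb E}\,T^{-1}\int_0^T|\hat\zeta(t)-\zeta(\tau(t))|\,dt\to0 .
\end{equation}
With \er{eq:avg}, this implies $\tilde P(\mathcal O)\to1$.

Next we compare $A_t$ with $M_{\tau(t)}$. Because the rates are bounded, both
$\tilde{\mathbb E}|A_t-A_t^U|$ and $|M-M^U|$ are at most $C\delta_U$.
Lemma~\ref{le:block} compares $A^U$ with $\hat A$. Moreover,
\[
\int_{\eps T}^T|\hat A_t-M^U_{\tau(t)}|\,dt
\le C_U\int_0^T|\hat\zeta(t)-\zeta(\tau(t))|\,dt,
\]
which is controlled by \er{eq:lln}. Letting $T\to\infty$, then $\eps\to0$ and
$U\to\infty$, we obtain
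\begin{equation}
\label{eq:track}
\tilde{\mathbb E}\,T^{-1}\int_0^T|Q(A_t)-Q(M_{\tau(t)})|\,dt\to0 .
\end{equation}

By Girsanov's formula \cite{bremaud}, the relative entropy of $\tilde P$ with respect to
$P$ is
\[
\mathcal H=\tilde{\mathbb E}\int_0^T\sum_\E\mathbf 1_x(X_t)\,
D\big(H_{xy}(\tau(t))\,\big|\,Q_{xy}(A_t)\big)\,dt .
\]
By \er{eq:track} we may replace $A_t$ with $M_{\tau(t)}$, at a cost $o(T)$. The factor
$D$ is then constant up to $o(1)$ on all but a fraction $o(1)$ of the blocks. We may
therefore replace $\mathbf 1_x(X_t)$ with $\hat\rho_x(t)$, and then, by \er{eq:lln}, with
$\rho_x(\tau(t))$. Equation \eqref{eq:avg} gives $\mathcal H/T\to\II[\zeta]$. The entropy
inequality $\log P(\mathcal O)\ge-(\mathcal H+\log2)/\tilde P(\mathcal O)$ completes the
proof. \qed

\paragraph*{\bf\em Appendix D: proof of Theorem~\ref{th:only}.}
For $K(u)=re^{-ru}$, rescale $\tau$ and apply Theorem~\ref{th:closed}.

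Conversely, suppose that the identity holds for the two-state models \eqref{eq:model}. In
these models $\conv\Ifr(\ell,\phi)\ge I_0(\ell_1)$, because $I_0$ is a continuous convex
minorant of $\Ifr$. The bracket in \er{eq:osc} must then be nonnegative for every real
$\nu$. This forces ${\rm Re}\,\hat K=|\hat K|^2$ for all $\omega$.

This condition says that the absolute difference of two independent variables with
density $K$ again has density $K$. Puri and Rubin showed that this property characterises
the exponential density \cite{puri}; we include a short argument. The function
$\mathcal B(s)=2\int K(u)e^{-su}du-1$ is analytic for ${\rm Re}\,s>0$. It is continuous
on the closed half-plane, with $\mathcal B(\infty)=-1$ by the Riemann--Lebesgue lemma.
Our condition says that $|\mathcal B|=1$ on the boundary. Such a function is a finite
Blaschke product, and its degree is the number of boundary points where it equals $1$
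\cite{blaschke}. Since $K$ is a density, $|\hat K|<1$ for $\omega\ne0$, so the only such
point is $s=0$. The degree is one, and the values at $0$ and $\infty$ give
$\mathcal B(s)=(r-s)/(r+s)$ with $r>0$. Hence $K(u)=re^{-ru}$.

For $n=2$ and $K(u)=e^{-u}$, take two spins that remember their occupations $(a_1,a_2)$.
The second flips at unit rate. The first has the rates \eqref{eq:model} at $a=a_1$, with
$h(a)$ replaced by $h_1(a_1)h(a_2)$. Here $0\le h_1\le1$ is a smooth cutoff, supported in
$(0,1)$ and equal to $1$ near $1/5$. By the log-sum inequality, $\Ifr$ is at least the
sum of $I_0$ over the two marginals, and hence so is $\conv\Ifr$.

Drive the spins independently, with occupations $\rho^{(1)}=1/5+\eps\cos\tau$ and
$\rho^{(2)}=1/5+\eps\sin\tau$. Their memories minus $1/5$ are the real and imaginary
parts of $\eps e^{i\tau}/(1-i)$. Thus
$\av{(M^{(2)}-1/5)(M^{(1)}-\rho^{(1)})}=-\eps^2/4$. Expanding as in \er{eq:expand}, the
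cost is $2I_0(1/5)+\eps^2(125/32-\sqrt5\,\nu/8)+O(\eps^3)$. For large $\nu$ and small
$\eps$ this is below $2I_0(1/5)$. \qed

\paragraph*{\bf\em Appendix E: proof of Theorem~\ref{th:ur}.}
Write $\bar z=z^*(\bar a)$ and $z'=\partial_az^*(\bar a)$. For $\xi=(\xi_x,\xi_{xy})$
tangent to $\Z$, define
\[
\|\xi\|^2=\sum_\E\frac{(\xi_{xy}-\xi_xQ_{xy}(\bar a))^2}{\varphi_{xy}} .
\]
This is a norm, by irreducibility. It is the Hessian of the Markov rate function, so $V$
is its dual quadratic form, $V(o)=\sup_{\xi\ne0}(o\cdot\xi)^2/\|\xi\|^2$. Since $z^*(a)$
satisfies $\psi_{xy}=\rho_xQ_{xy}(a)$, Taylor expansion gives, uniformly for bounded
$\xi$ and $y$,
\begin{equation}
\label{eq:quad}
\LL\big(\bar z+\eps(\xi+z'y),\,Q(\bar a+\eps y)\big)=\tfrac12\eps^2\|\xi\|^2+o(\eps^2).
\end{equation}

Take $\xi$ constant and $y=(1-\gamma)^{-1}F\xi$. The control
$\zeta=\bar z+\eps(\xi+z'y)$ has memory $\bar a+\eps y$, and it shifts $b$ by
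$\eps\tilde\beta\cdot\xi$. Equations \eqref{eq:var} and \eqref{eq:quad} give
$\var(b)\ge(\tilde\beta\cdot\xi)^2/\|\xi\|^2$. Hence $\var(b)\ge V(\tilde\beta)$.

Now let $n=1$, $K(u)=e^{-u}$, $\kappa>0$ and $r=1-\gamma>\kappa/2$. Take any bounded
$\xi(\tau)$ and put $y(\tau)=\int_0^\infty e^{-ru}F\xi(\tau+u)\,du$. The same control
again has memory $\bar a+\eps y$, since this is the unique bounded solution of
$dM/d\tau=M-F\zeta$. By Fubini's theorem, the shift of $b$ is
\[
\eps\av{\beta\cdot\xi+\chi y}=\eps\av{(\beta+\chi YF)\cdot\xi},\qquad
Y(\tau)=\int_0^\tau e^{(\kappa-r)u}du .
\]
Direct integration gives $\av Y=1/r$ and $\av{Y^2}=2/[r(2r-\kappa)]$. Bounded functions
are dense in $L^2$, so optimising over $\xi$ yields
\[
\var(b)\ge\av{V(\beta+\chi YF)}=V(\tilde\beta)+\chi^2V(F)\big(\av{Y^2}-\av Y^2\big).
\]
The last term is \er{eq:Vmem}.

For the equality at $\kappa=0$, fix $V'>V(\tilde\beta)$. We claim that
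$\Ifr(z)\ge\lambda\beta\cdot(z-\bar z)-\lambda^2V'/2$ on $\Z$ for all small $|\lambda|$.
Near $\bar z$ this follows from \er{eq:quad}, because the linear map
$\xi\mapsto\xi+z'(1-\gamma)^{-1}F\xi$ is invertible, with inverse $1-z'F$. Away from
$\bar z$ we have $\Ifr(z)\ge c|z-\bar z|$ for some $c>0$, since $\Ifr$ is lower
semicontinuous, has no other zero, and satisfies \er{eq:ui}. This proves the claim. An
affine lower bound passes to $\conv\Ifr=I_{K,0}$. Choosing $\lambda=(b-\bar b)/V'$ gives
$I(b)\ge(b-\bar b)^2/(2V')$ near $\bar b$. Hence $\var(b)\le V(\tilde\beta)$.

It remains to bound $V(\tilde\beta)$ from below. We use the usual trial fluxes
\cite{gingrich,garrahan}, with $\xi_x=0$. The choice $\xi_{xy}=\varphi_{xy}$ has
$\tilde\beta\cdot\xi=\tilde b$ and $\|\xi\|^2=k$, which gives \er{eq:kur}. For currents
take $\xi_{xy}=\varphi_{xy}(\varphi_{xy}-\varphi_{yx})/(\varphi_{xy}+\varphi_{yx})$. Then
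$\xi_{xy}-\xi_{yx}=\varphi_{xy}-\varphi_{yx}$, so $\xi$ is tangent to $\Z$ and
$\tilde\beta\cdot\xi=\tilde b$. Finally,
\[
\|\xi\|^2=\sum_{x<y}\frac{(\varphi_{xy}-\varphi_{yx})^2}{\varphi_{xy}+\varphi_{yx}}
\le\frac\sigma2,
\]
by $(u-v)\log(u/v)\ge2(u-v)^2/(u+v)$. This gives \er{eq:tur}. \qed

\end{document}
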